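\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\compratio}{\mathsf{CompRatio}}

\title{Do More Prices Help?\\ Static Item Pricing for Revenue with Unknown Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A seller owns one copy of each of $m$ items and posts item prices once and for all. Buyers with unknown valuations then arrive one at a time and purchase utility-maximizing bundles. For subadditive buyers, \citet{BBM08} collect a $2^{-O(\sqrt{\log m\log\log m})}$ fraction of the optimal welfare as revenue, using one random price shared by all items. \citet{CHK09} show that a shared price cannot beat $2^{-\Omega(\sqrt{\log m})}$. When different items may carry different prices, the best known barrier is only $O(1/\log m)$. Can static prices achieve a polylogarithmic approximation?

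We show that they cannot, and that the optimal ratio is $2^{-\Theta(\sqrt{\log m})}$. First, every randomized static item pricing has ratio $2^{-\Omega(\sqrt{\log m})}$ already for two fractionally subadditive (XOS) buyers, even if the seller knows the instance up to the names of the items. With more buyers, the bound holds in every arrival order. Second, one random price attains $2^{-O(\sqrt{\log m})}$ for all subadditive buyers. Finally, the barrier disappears for submodular buyers: one random price earns an $\Omega(1/\log^2 m)$ fraction of the optimal welfare, which is optimal for a shared price up to a factor of $O((\log\log m)^2)$. Our hard instance adapts the random backup items of \citet{Huang26}, using them to let a buyer detect the distribution of the seller's prices.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:introduction}

A dealer has bought a large record collection and wants to sell it at a weekend fair. She has a rough idea of what it is worth, but she does not know which collectors will come or which records they want. She puts a price sticker on each record before the doors open. Each collector looks through what is left and buys the bundle that gives him the highest utility. The dealer could put the same sticker on every record. Can she guarantee much more revenue by using different stickers?

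This is the \emph{item pricing problem with limited supply} of \citet{BBM08}. A seller has $m$ distinct items and commits to possibly random item prices. She knows the scale of the buyers' values but has no prior over their valuations. Her expected revenue is compared with the optimal social welfare, which bounds the revenue of every individually rational mechanism. A logarithmic loss is unavoidable, since a single buyer with $v(S)=\sum_{t\leq|S|}1/t$ never pays more than $1$ at any item prices.

With unlimited supply, one random price loses only a logarithmic factor~\citep{BBM08,BHK08}. With limited supply, early buyers change the choices of later ones. For subadditive buyers, \citet{BBM08} prove a ratio of $2^{-O(\sqrt{\log m\log\log m})}$ using a \emph{uniform} price, that is, one price shared by all items. To our knowledge this has remained the best guarantee for static prices with unknown buyers, even for submodular valuations and even if prices may differ across items. They also show that a uniform price cannot give a polylogarithmic approximation for XOS buyers, and \citet{CHK09} strengthen this barrier to $2^{-\Omega(\sqrt{\log m})}$.

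There has been good reason to expect non-uniform prices to do much better. \citet{CHK09} give static non-uniform prices with ratio $\Omega(1/(n\log r\log^3m))$ for $n$ XOS buyers with $r$ additive clauses each. This is polylogarithmic on the two-buyer instance that defeats uniform prices. \citet{AS17} obtain a polylogarithmic approximation for all XOS buyers when the prices may be computed from the valuations. For unknown buyers, however, the ratio of static pricing was only known to lie between $2^{-O(\sqrt{\log m\log\log m})}$ and $O(1/\log m)$; see the summary table of \citet{CHK09}. This leaves two questions: \emph{can static item prices achieve a polylogarithmic approximation for unknown XOS or subadditive buyers, and can they at least do so for submodular buyers?}

\subsection{Our results}

We answer the first question negatively and the second positively.

\paragraph{1. Non-uniform prices do not remove the barrier.}
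Our main result extends the barrier for uniform prices to every static pricing.

\begin{inftheorem}[Static pricing, Propositions~\ref{prop:two-buyers} and~\ref{prop:every-order}]
For every randomized static item pricing of $m$ items, there is an instance with two XOS buyers on which its expected revenue is at most $2^{-\Omega(\sqrt{\log m})}$ times the optimal welfare. With $2^{O(\sqrt{\log m})}$ buyers, this holds even if the arrival order is chosen in the seller's favor.
\end{inftheorem}

The seller may be told everything about the instance except the names of the items. If she also learns the names, static prices earn at least a third of the optimal welfare on our instances. The same asymptotic bound therefore holds against the revenue of the best static pricing in hindsight. It also shows that the guarantee of \citet{AS17} requires information about the valuations, and that the dependence on $r$ in \citet{CHK09} cannot be removed even for $n=2$.

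\paragraph{2. One price matches this bound for subadditive buyers.}
We remove the $\log\log m$ factor from the exponent of \citet{BBM08}.

\begin{inftheorem}[Subadditive buyers, Theorem~\ref{thm:subadditive}]
For subadditive buyers, a random uniform price earns a $2^{-O(\sqrt{\log m})}$ fraction of the optimal welfare in every arrival order.
\end{inftheorem}

Hence the optimal ratio is $2^{-\Theta(\sqrt{\log m})}$ for both XOS and subadditive buyers, with or without non-uniform prices. We do not determine the constant in the exponent.

\paragraph{3. One price gives a polylogarithmic approximation for submodular buyers.}
The hard instances cannot be made submodular.

\begin{inftheorem}[Submodular buyers, Theorem~\ref{thm:submodular} and Proposition~\ref{prop:submodular-uniform}]
For submodular buyers, a random uniform price earns an $\Omega(1/\log^2m)$ fraction of the optimal welfare in every arrival order. No uniform pricing guarantees more than $O((\log\log m/\log m)^2)$.
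\end{inftheorem}

We leave open whether non-uniform prices reach $\Omega(1/\log m)$ for submodular buyers.

\subsection{Technical overview}

\paragraph{Layers and quotas.}
We start from the structure of the hard instances of \citet{BBM08} and \citet{CHK09}. Items lie in $d=\Theta(\sqrt{\log m})$ layers. From one layer to the next, the value per item grows by a large factor while the total value falls by a constant factor. A uniform price is close to the item value in only one layer. A low-value buyer arrives first and removes items so that the main buyer avoids that layer.

Spreading prices over all scales defeats these instances. Every layer then has a noticeable share of items priced close to their value, and the main buyer purchases them along with the cheap ones. We respond by giving her \emph{quotas}: she needs only a fraction $\theta_\ell$ of layer $\ell$ and takes the cheapest items. If every quota can be filled far below value, she pays almost nothing. The right quotas depend on the seller's prices, which the instance cannot anticipate. We therefore include many quota vectors, called \emph{plans}, each on its own items, and let the main buyer choose one. The first buyer, whom we call the \emph{blocker}, must then spoil the plans whose quotas are too large and spare a good one.

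\paragraph{Backups that detect the seller's prices.}
For this step we use an idea that \citet{Huang26} developed for welfare in multi-unit prophet inequalities. There, a buyer has randomly sampled backup items that divert her from a main item whenever one is attractive. The fraction of cheap backups then acts as a sharp switch on demand for the main item, and the arrival order operates the switch.

In our construction the seller's own prices operate it. The blocker has a random pool of backups for each plan and layer, and the prices in that pool are a sample of all posted prices. She can use a plan's main items only by giving up a third of her backup quota in some layer. If backups are cheap enough in every layer, the sacrifice is too costly and she leaves the plan alone. If some layer is short of cheap backups, the sacrifice is free and she buys all the plan's cheap main items. Huang obtains a sharp switch by raising a probability to a large power. We obtain it from quotas and concentration, which lets many low-value backups outweigh a few high-value items.

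\paragraph{Why blocked plans lose.}
The blocker cannot afford the items priced near the main buyer's value, so a blocked plan still offers some utility. However, a given price is near the item value in only one layer and is a bargain in every later layer. When total values decay slowly, the bargains in a well-chosen plan outweigh what remains of any blocked plan. The only exception comes from the last layer, whose total value is $2^{-\Omega(d)}$.

\paragraph{Positive results for one price.}
For subadditive buyers, we follow the scale-by-scale argument of \citet{BBM08}, but track the largest total utility of any allocation at a given uniform price. Unless revenue is high, this quantity falls by a factor of at most about two when the price rises by a large factor. For submodular buyers we avoid that factor of two. At each price, we add a buyer's actual purchase to her benchmark bundle and discard the unsold items, whose marginal values are small. The benchmark bundles begin to overlap, but each item belongs to only $O(\log m)$ of them.

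\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:upper-bounds} contains the impossibility results, first for two buyers and then for every arrival order. Section~\ref{sec:one-price} gives the guarantees for a uniform price, and Section~\ref{sec:related-work} covers other related work. The appendices contain the deferred proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Combinatorial auctions and the optimal welfare}

There are $m$ items, with one copy of each, and $n$ buyers. An instance is a profile $\vals=(v_1,\ldots,v_n)$ of monotone valuations $v_i:2^{[m]}\to\R_{\geq0}$ with $v_i(\emptyset)=0$. An \emph{allocation} is a tuple $(A_1,\ldots,A_n)$ of disjoint sets of items. We write
\[
 \opt(\vals)\coloneqq\max_{\text{allocations }A}\ \sum_i v_i(A_i),
 \qquad
 H(\vals)\coloneqq\max_i v_i([m]).
\]
Thus $H(\vals)\leq\opt(\vals)$, and we assume $H(\vals)>0$. All logarithms have base two.

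\subsection{Buyer valuations}

Each of the following classes is contained in the next.
\begin{itemize}[leftmargin=*,itemsep=3pt]
 \item \textbf{Submodular.} For every item $j$, the marginal value $v(S\cup\{j\})-v(S)$ is nonincreasing in $S$.
 \item \textbf{Fractionally subadditive (XOS).} The valuation is a maximum of nonnegative additive functions, called clauses.
 \item \textbf{Subadditive.} For all $S$ and $T$, we have $v(S\cup T)\leq v(S)+v(T)$.
\end{itemize}
For a set $P$ and an integer $t\geq0$, the function $\min\{|S\cap P|,t\}$ is XOS. Maxima and nonnegative linear combinations of XOS functions are XOS.

\subsection{Pricing mechanisms}

\paragraph{Static item pricing.}
A \emph{static pricing mechanism} $M$ is given $m$ and $H(\vals)$ and draws a price vector $p\in[0,\infty]^m$ before anyone arrives.\footnote{Some information about the scale of values is needed. Our positive results work unchanged when $H(\vals)$ is replaced by any number between $H(\vals)$ and $\opt(\vals)$.} An infinite price withholds the item. The buyers arrive in an order $\pi$, and each purchases a set $S$ of unsold items maximizing $v_i(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$. The mechanism is \emph{uniform} if all coordinates of $p$ are always equal.

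\paragraph{Relabelings.}
For a permutation $\sigma$ of $[m]$, define $\vals^\sigma$ by $v_i^\sigma(S)=v_i(\sigma(S))$. Relabeling changes neither $\opt$ nor $H$. Our impossibility results use the relabelings of a single instance. They therefore also apply to a seller who knows that instance and lacks only $\sigma$.

\paragraph{Tie-breaking.}
Our positive results hold under every tie-breaking rule. Call an item $j\in S$ \emph{superfluous} if $v_i(S\setminus\{j\})=v_i(S)$. In Section~\ref{sec:upper-bounds}, ties may be broken in any way, including in the seller's favor, as long as no buyer takes a superfluous item. This condition is automatic when all prices are positive. Appendix~\ref{app:initial-buyer} removes it from the two-buyer result by adding a third buyer.

\subsection{Performance metric}

Let $\rev(p,\vals;\pi)$ be the total price of the items sold, and let $\rev(M,\vals;\pi)$ be its expectation over the prices drawn by $M$. The competitive ratio of $M$ is
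\[
 \compratio(M,m)\coloneqq\inf_{\vals}\ \inf_{\pi}\ \frac{\rev(M,\vals;\pi)}{\opt(\vals)},
\]
where $\vals$ ranges over instances with $m$ items and any number of buyers from the class under discussion. Upper bounds on this ratio are impossibility results.

\section{Upper Bounds}
\label{sec:upper-bounds}

We now show that every static pricing mechanism has competitive ratio $2^{-\Omega(\sqrt{\log m})}$ for XOS buyers. Section~\ref{sec:layers} introduces the layers and the inequality that drives the construction. Section~\ref{sec:two-buyers} adds plans and backups to obtain the bound for two buyers. Section~\ref{sec:every-order} combines several copies of that market to handle every arrival order.

\subsection{Warm-up: the tradeoff between layers}
\label{sec:layers}

Fix an integer $d\geq4$ and let $\Lambda=2^{9d}$. For $\ell=0,\ldots,d$, set
\[
 w_\ell=\left(\frac{32}{33}\right)^{\ell},\qquad
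 m_\ell=\Lambda^{d+1-\ell},\qquad
 a_\ell=\frac{w_\ell}{m_\ell}.
\]
For $\ell\in[d]$, also set $b_\ell=2a_{\ell-1}$. A main pool in layer $\ell\in[d]$ will have $m_\ell$ items. Each is worth $a_\ell$ to the main buyer and only $b_\ell$ to a blocker. Since $m_\ell a_{\ell-1}=w_{\ell-1}/\Lambda$, we have
\begin{equation}
 a_{\ell-1}<b_\ell<\frac{a_\ell}{2},\qquad
 3\leq\sum_{\ell=1}^d w_\ell\leq32,\qquad
 \sum_{\ell=1}^d m_\ell b_\ell\leq\frac{66}{\Lambda}.
 \label{eq:basic}
\end{equation}

For intuition, suppose that a fraction $F_\ell$ of the prices in every pool are at most $a_\ell$. In layer $\ell$, a fraction $F_{\ell-1}$ of the items are bargains, which yield almost no revenue. A further fraction $F_\ell-F_{\ell-1}$ are affordable and may yield substantial revenue. The next lemma says that the bargains are worth much more in total, whatever the prices are, up to the value of the last layer.

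\begin{lemma}
\label{lem:layers}
For all $F_0,\ldots,F_d\in[0,1]$,
\[
 \sum_{\ell=1}^d w_\ell(F_\ell-F_{\ell-1})
 \leq w_d+\frac1{32}\sum_{\ell=1}^d w_\ell F_{\ell-1}.
\]
\end{lemma}

\begin{proof}
Since $w_{\ell-1}-w_\ell=w_\ell/32$,
\[
 w_\ell(F_\ell-F_{\ell-1})
 =\bigl(w_\ell F_\ell-w_{\ell-1}F_{\ell-1}\bigr)+\frac{w_\ell F_{\ell-1}}{32}.
\]
The terms in parentheses sum to $w_dF_d-w_0F_0\leq w_d$.
\end{proof}

Our goal is thus to make the main buyer choose between bundles containing only bargains and bundles containing none. The factor $32$ leaves room for rounding.

\subsection{\texorpdfstring{A $2^{-\Omega(\sqrt{\log m})}$ bound for two buyers}{A bound for two buyers}}
\label{sec:two-buyers}

\begin{theorem}
\label{thm:two-buyers}
For all integers $d\geq4$ and $m\geq2^{9(d+1)^2}$, there are an instance $\vals$ with $m$ items and two XOS buyers, and an arrival order $\pi$, such that every $p\in[0,\infty]^m$ satisfies
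\[
 \E_\sigma\bigl[\rev(p,\vals^\sigma;\pi)\bigr]
 \leq25\left(\frac{32}{33}\right)^d\opt(\vals),
\]
where $\sigma$ is a uniformly random permutation of the items.
\end{theorem}

\begin{proposition}
\label{prop:two-buyers}
Every static pricing mechanism $M$ satisfies $\compratio(M,m)\leq2^{-\Omega(\sqrt{\log m})}$, even on instances with two XOS buyers in a known order.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:two-buyers} and Proposition~\ref{prop:two-buyers}]
We construct a market with one main buyer and $J$ blockers, for any $1\leq J\leq2^d$. The theorem uses $J=1$, and Section~\ref{sec:every-order} uses a larger $J$.

\paragraph{The instance.}
A \emph{plan} is a nondecreasing sequence $\theta=(\theta_1,\ldots,\theta_d)$ with entries in
\[
 V=\{0\}\cup\{2^{-d},2^{-d+1},\ldots,1\}.
\]
Let $\Theta$ be the set of plans. Since $|V|=d+2$, we have $|\Theta|=\binom{2d+1}{d}\leq4^d$.

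For every plan $\theta$ and layer $\ell\in[d]$, create a \emph{main pool} $P_{\theta,\ell}$ of $m_\ell$ items. For every blocker $i$, also create a \emph{backup pool} $Z^i_{\theta,\ell}$ of $z_\ell=8^dm_\ell$ items. All pools are disjoint, and together they contain at most
\begin{equation}
 4^d\,(1+8^dJ)\cdot2\Lambda^d\leq2^{9d^2+6d+2}
 \label{eq:size}
\end{equation}
items. Any remaining items are worthless to everyone. The buyers are as follows.
\begin{itemize}[leftmargin=*,itemsep=3pt]
 \item \emph{Main buyer:} her valuation is $f=\max_{\theta\in\Theta}f_\theta$, where
 \[
  f_\theta(S)=\sum_{\ell=1}^d a_\ell\min\bigl\{|S\cap P_{\theta,\ell}|,\ \theta_\ell m_\ell\bigr\}.
 \]
 \item \emph{Blockers:} blocker $i$ has valuation $\sum_{\theta\in\Theta}g^i_\theta$. Here $g^i_\theta=\max_s g^i_{\theta,s}$, where the \emph{mode} $s$ ranges over $\{0\}\cup\{\ell\in[d]:\theta_\ell>0\}$ and
 \[
  g^i_{\theta,s}(S)
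  =\sum_{\ell=1}^d b_\ell\min\bigl\{|S\cap Z^i_{\theta,\ell}|,\ (3-\one\{\ell=s\})\,\theta_\ell z_\ell\bigr\}
  +\one\{s\neq0\}\sum_{\ell=1}^d b_\ell\,|S\cap P_{\theta,\ell}|.
 \]
\end{itemize}
In mode $0$, a blocker values only backups. In mode $s\neq0$, she also values all main items of the plan, but her backup quota in layer $s$ drops from $3\theta_sz_s$ to $2\theta_sz_s$. All quotas are integers, so every valuation is XOS.

\paragraph{Arrival order and the benchmark.}
In the order $\pi$, the blocker arrives before the main buyer. For general $J$, we consider any order in which at least one blocker precedes the main buyer.

The main buyer values the set of all items at $\sum_{\ell=1}^dw_\ell\in[3,32]$, using the plan $(1,\ldots,1)$. By \eqref{eq:basic}, the blockers' values for the set of all items sum to at most
\begin{equation}
 J\cdot4^d\,(8^d+1)\cdot\frac{66}{\Lambda}\leq132\cdot8^{-d}\leq2^{-d}.
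 \label{eq:blockers}
\end{equation}
Therefore
\begin{equation}
 3\leq\opt(\vals)\leq33.
 \label{eq:benchmark}
\end{equation}
No buyer pays more than her value. The blockers thus pay at most $2^{-d}$ in total, and the revenue never exceeds $33$.

\paragraph{The pricing tradeoff.}
Fix a price vector $p$, and let $F(x)$ be the fraction of all $m$ items priced at most $x$. We keep the same names for the pools after relabeling, so each pool is a uniformly random set of its size. Let $\varepsilon=2^{-d-1}$. Call the market \emph{typical} if every main or backup pool $Y$, in every layer $\ell$, satisfies
\begin{equation}
 \left|\frac{|\{j\in Y:p_j\leq x\}|}{|Y|}-F(x)\right|\leq\varepsilon
 \qquad\text{for each }x\in\{a_{\ell-1},b_\ell,a_\ell\}.
 \label{eq:typical}
\end{equation}
This event depends only on $p$ and $\sigma$.

\begin{claim}
\label{clm:typical}
The market is typical with probability at least $1-2^{-d}$.
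\end{claim}

At any point in the sale, call a plan $\theta$ \emph{blocked} if, for every $\ell$, no unsold item of $P_{\theta,\ell}$ is priced below $b_\ell$. Call it \emph{cheap} if, for every $\ell$, at least $\theta_\ell m_\ell$ unsold items of $P_{\theta,\ell}$ are priced at most $b_\ell$.

\begin{claim}
\label{clm:switch}
Suppose that the market is typical and at least one blocker precedes the main buyer. When the main buyer arrives:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
 \item Every plan is blocked or cheap.
 \item If a plan $\theta$ satisfies $4\theta_\ell\leq F(a_{\ell-1})$ for every $\ell\in[d]$, then none of its main items has been sold.
\end{enumerate}
\end{claim}

\paragraph{Intuition for Claim~\ref{clm:switch}.}
The backup pool and the main pool of a layer have nearly the same distribution of prices. If the main pool cannot fill the quota $\theta_\ell$ cheaply, the blocker cannot afford even a $2\theta_\ell$ fraction of her backups. Mode $\ell$ then costs her nothing, so she blocks the plan. If instead a $4\theta_\ell$ fraction of prices are low in every layer, she can fill all her backup quotas at a profit. Backup pools are so much larger than main pools that the last third of any positive quota is worth more to her than all the main items. Appendix~\ref{app:upper-bounds} proves both claims.

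\paragraph{Revenue assuming Claims~\ref{clm:typical} and~\ref{clm:switch}.}
Suppose that the hypotheses of Claim~\ref{clm:switch} hold. Write
\[
 F_\ell=F(a_\ell),\qquad B=\sum_{\ell=1}^dw_\ell F_{\ell-1}.
\]

We first bound the main buyer's utility $u$ from below. Let $\theta^*_\ell$ be the largest element of $V$ that is at most $F_{\ell-1}/4$. Since $F$ is nondecreasing, $\theta^*$ is a plan. If $\theta^*_\ell>0$, then $\theta^*_\ell\geq F_{\ell-1}/8$. Otherwise $F_{\ell-1}/8<\varepsilon$. In both cases $\theta^*_\ell\geq F_{\ell-1}/8-\varepsilon$.

By part~(ii) of the claim, all main items of $\theta^*$ are unsold. Whenever $\theta^*_\ell>0$, condition \eqref{eq:typical} gives at least $(4\theta^*_\ell-\varepsilon)m_\ell\geq\theta^*_\ell m_\ell$ items of $P_{\theta^*,\ell}$ priced at most $a_{\ell-1}\leq a_\ell/2$. The main buyer can fill every quota of $\theta^*$ with such items, so
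\begin{equation}
 u\geq\frac12\sum_{\ell=1}^dw_\ell\theta^*_\ell\geq\frac{B}{16}-16\varepsilon.
 \label{eq:utility}
\end{equation}

Now let $S$ be her actual purchase, and choose $\theta$ with $f(S)=f_\theta(S)$. She takes no superfluous item. Hence $S$ lies in the main pools of $\theta$, and $|S\cap P_{\theta,\ell}|\leq\theta_\ell m_\ell$ for every $\ell$. By part~(i), there are two cases.

Suppose that $\theta$ is cheap. If $S$ contained an item of $P_{\theta,\ell}$ priced above $b_\ell$, it would omit an available item of that pool priced at most $b_\ell$. Exchanging the two would preserve $f_\theta(S)$ and lower her payment. Thus
\[
 p(S)\leq\sum_{\ell=1}^d m_\ell b_\ell\leq\frac{66}{\Lambda}\leq2^{-d}.
\]

Suppose that $\theta$ is blocked. Every item of $S\cap P_{\theta,\ell}$ then has price at least $b_\ell>a_{\ell-1}$. Its price is also at most $a_\ell$, or she would drop it. By \eqref{eq:typical}, the pool has at most $(F_\ell-F_{\ell-1}+2\varepsilon)m_\ell$ items priced in $(a_{\ell-1},a_\ell]$. Lemma~\ref{lem:layers} gives
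\[
 f(S)\leq\sum_{\ell=1}^dw_\ell(F_\ell-F_{\ell-1}+2\varepsilon)
 \leq w_d+\frac{B}{32}+64\varepsilon.
\]
Subtracting \eqref{eq:utility} and using $B\geq0$, we obtain
\[
 p(S)=f(S)-u\leq w_d+80\varepsilon=w_d+40\cdot2^{-d}.
\]

We add the blockers' payments from \eqref{eq:blockers} and use $2^{-d}\leq w_d$. Under the hypotheses of Claim~\ref{clm:switch}, the revenue of the market is therefore at most
\begin{equation}
 w_d+41\cdot2^{-d}\leq42\,w_d.
 \label{eq:market}
\end{equation}
Claim~\ref{clm:typical} and \eqref{eq:benchmark} now yield
\begin{equation}
 \E_\sigma\bigl[\rev(p,\vals^\sigma;\pi)\bigr]
 \leq42\,w_d+33\cdot2^{-d}\leq75\,w_d\leq25\,w_d\opt(\vals).
 \label{eq:final}
\end{equation}
This proves Theorem~\ref{thm:two-buyers}.

For the proposition, take $d=\lfloor\sqrt{\log m}/3\rfloor-1$ with $m$ large enough that $d\geq4$. A mechanism uses the same distribution of prices on every relabeling of $\vals$. Averaging \eqref{eq:final} over that distribution shows that some fixed $\sigma$ satisfies $\rev(M,\vals^\sigma;\pi)\leq25(32/33)^d\opt(\vals^\sigma)$.
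\end{proof}

\paragraph{A seller who knows the labels.}
Such a seller can price each item of $P_{(1,\ldots,1),\ell}$ at $a_\ell/2$, for every $\ell$, and withhold everything else. No blocker buys, because $b_\ell<a_\ell/2$, and the main buyer takes every offered item. The revenue is $\frac12\sum_{\ell=1}^d w_\ell$, which is at least $\opt(\vals)/3$ by \eqref{eq:basic} and \eqref{eq:blockers}. The same prices work in each market of the next construction.

\subsection{A bound for every arrival order}
\label{sec:every-order}

The two-buyer instance relies on the blocker arriving first. We remove this dependence by letting each buyer act as a blocker for all the others. \citet{CHK09} prove an every-order statement of this kind for uniform prices.

\begin{theorem}
\label{thm:every-order}
For all integers $d\geq4$ and $m\geq2^{9(d+1)^2}$, there is an instance $\vals$ with $m$ items and $2^d$ XOS buyers such that every $p\in[0,\infty]^m$ satisfies
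\[
 \E_\sigma\Bigl[\max_\pi\rev(p,\vals^\sigma;\pi)\Bigr]
 \leq36\left(\frac{32}{33}\right)^d\opt(\vals).
\]
\end{theorem}

\begin{proposition}
\label{prop:every-order}
For every static pricing mechanism, there is an instance with $2^{O(\sqrt{\log m})}$ XOS buyers on which its expected revenue is at most $2^{-\Omega(\sqrt{\log m})}\opt(\vals)$, even when the best order for the realized prices is used. In particular, the bound holds for a uniformly random order.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:every-order} and Proposition~\ref{prop:every-order}]
Let $N=2^d$.

\paragraph{The instance.}
Take $N$ disjoint copies of the market in Section~\ref{sec:two-buyers}, each with $J=N-1$ blockers. By \eqref{eq:size}, they use at most $2^{9d^2+7d+2}\leq m$ items. Buyer $i\in[N]$ is the main buyer of market $i$ and a blocker in every other market. Her valuation is the sum of her valuations in the $N$ markets, so it is XOS. By \eqref{eq:benchmark}, $\opt(\vals)\geq3N$.

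\paragraph{Revenue across the markets.}
Values and prices both add across markets. Each buyer therefore makes a utility-maximizing purchase without superfluous items in each market separately. In any order, the first buyer is a blocker in all markets but one. Every other market that is typical has revenue at most $42w_d$ by \eqref{eq:market}, and no market has revenue above $33$. If $K$ markets are not typical, then
\[
 \max_\pi\rev(p,\vals^\sigma;\pi)\leq42Nw_d+33(K+1).
\]
Claim~\ref{clm:typical} gives $\E_\sigma[K]\leq N2^{-d}=1$. Since $Nw_d\geq1$, the expectation of the right-hand side is at most $108Nw_d\leq36w_d\opt(\vals)$. This proves the theorem. Choosing $d$ and averaging over the prices as in Section~\ref{sec:two-buyers} gives the proposition.
\end{proof}

\section{Static Pricing with One Price}
\label{sec:one-price}

Both mechanisms in this section draw a uniform price from a geometric sequence $q_0,q_1,\ldots$ that starts at $q_0=H/(2m)$. We abbreviate $H=H(\vals)$ and $\opt=\opt(\vals)$.

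For each $t$, fix an arbitrary run of the sale at price $q_t$. The arrival order and the tie-breaking may depend on $t$. Let $S_i^t$ be buyer $i$'s purchase, let $X^t=\bigcup_iS_i^t$ be the set of sold items, and let $R_t=q_t|X^t|$ be the revenue. Every item outside $X^t$ is available to every buyer in this run.

\subsection{Subadditive buyers}

\begin{theorem}
\label{thm:subadditive}
For subadditive buyers, there is a uniform static pricing mechanism $M$ such that every arrival order $\pi$ satisfies
\[
 \rev(M,\vals;\pi)\geq2^{-2\sqrt{\log(2m)}-3}\,\opt(\vals).
\]
\end{theorem}

If few items sell, any allocation owes its utility to two sources. One is the value of its sold items. The other is the utility of its unsold items, which the buyers matched with their actual purchases. Both are bounded by allocations of the few sold items, and these remain attractive at a much higher price.

\begin{proof}
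Let $D=\lceil\sqrt{\log(2m)}\rceil$ and $\lambda=(2m)^{1/D}$. Set $q_t=\lambda^tq_0$, so that $q_D=H$. The mechanism posts $q_t$ with probability $2^t/(2^D-1)$ for $t=0,\ldots,D-1$. Define
\[
 \Psi(q)=\max_{\text{allocations }A}\ \sum_i\bigl(v_i(A_i)-q|A_i|\bigr).
\]
Then $\Psi(q_0)\geq\opt-H/2\geq\opt/2$ and $\Psi(q_D)=0$.

Fix $t<D$ and an allocation $A$ attaining $\Psi(q_t)$. Buyer $i$ could have purchased $A_i\setminus X^t$. By subadditivity,
\[
 v_i(S_i^t)\geq v_i(A_i\setminus X^t)-q_t|A_i\setminus X^t|
 \geq v_i(A_i)-v_i(A_i\cap X^t)-q_t|A_i|.
\]
Summing over buyers gives $\Psi(q_t)\leq\sum_iv_i(S_i^t)+\sum_iv_i(A_i\cap X^t)$. Each sum is the welfare of an allocation that uses only items of $X^t$. Each is therefore at most $\Psi(q_{t+1})+q_{t+1}|X^t|$, and so
\[
 \Psi(q_t)\leq2\Psi(q_{t+1})+2\lambda R_t.
\]
Multiplying by $2^t$ and summing over $t<D$ yields $\opt/2\leq2\lambda\sum_{t<D}2^tR_t$. The expected revenue is thus at least $\opt/(4\lambda2^D)$. Finally, $\lambda\leq2^{\sqrt{\log(2m)}}$ and $2^D\leq2^{\sqrt{\log(2m)}+1}$.
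\end{proof}

\subsection{Submodular buyers}

\begin{theorem}
\label{thm:submodular}
Let $D=\lfloor\log m\rfloor+2$. For submodular buyers, there is a uniform static pricing mechanism $M$ such that every arrival order $\pi$ satisfies
\[
 \rev(M,\vals;\pi)\geq\frac{\opt(\vals)}{2D(D+3)}.
\]
\end{theorem}

The previous proof counts the two sources of utility separately and loses a factor of two at each price. Submodularity lets us keep their union instead.

\begin{proof}
Set $q_t=2^tq_0$. The mechanism posts $q_t$ with probability proportional to $t+2$ for $t=0,\ldots,D-1$. Since $q_D>H$, we have $X^D=\emptyset$.

Let $(A_i^{-1})_i$ be an optimal allocation, and define
\[
 A_i^t=S_i^t\cup\bigl(A_i^{t-1}\cap X^t\bigr)\qquad\text{for }t=0,\ldots,D.
\]
Each $A_i^t$ is a subset of $X^t$. These sets may overlap, but the sets $S_i^t$ are disjoint for each $t$. By induction, every item belongs to at most $t+2$ of the sets $A_i^t$. Hence
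\begin{equation}
 \sum_i|A_i^t|\leq(t+2)|X^t|\qquad\text{for }t\geq0.
 \label{eq:overlap}
\end{equation}

An item $j\notin X^t$ was available to buyer $i$ and she declined it. Its marginal value with respect to $S_i^t$ is thus at most $q_t$. By submodularity, the same holds with respect to every superset of $S_i^t$. Adding the items of $A_i^{t-1}\setminus X^t$ to $A_i^t$ one at a time produces a superset of $A_i^{t-1}$, so
\[
 v_i(A_i^{t-1})\leq v_i(A_i^t)+q_t|A_i^{t-1}|.
\]
Sum this inequality over all buyers and over $t=0,\ldots,D$. Using $A_i^D=\emptyset$ and \eqref{eq:overlap}, we obtain
\[
 \opt\leq q_0m+\sum_{t=0}^{D-1}q_{t+1}(t+2)|X^t|
 =\frac H2+2\sum_{t=0}^{D-1}(t+2)R_t.
\]
Therefore $\sum_{t<D}(t+2)R_t\geq\opt/4$. Dividing by $\sum_{t<D}(t+2)=D(D+3)/2$ completes the proof.
\end{proof}

The second logarithm is essentially necessary for a uniform price. \citet{CHK09} prove a bound of the same order for dynamic uniform prices and XOS buyers. Appendix~\ref{app:submodular-uniform} gives a submodular instance for static prices.

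\begin{proposition}
\label{prop:submodular-uniform}
For every integer $L\geq3$, there are an instance with submodular buyers, at most $2L^L$ items and optimal welfare at least $\binom L2$, and an arrival order, in which every uniform price earns at most $4$. Thus every uniform static pricing mechanism has competitive ratio $O((\log\log m/\log m)^2)$ for submodular buyers.
\end{proposition}

\section{Further Related Work}
\label{sec:related-work}

\paragraph{Unlimited supply.}
\citet{GHKKKM05} give logarithmic revenue approximations for unit-demand buyers and, with unlimited supply, for single-minded buyers. \citet{BBM08} and \citet{BHK08} extend the unlimited-supply guarantee to general valuations using a single price.

\paragraph{Dynamic prices.}
If the seller may draw a new uniform price for each buyer, \citet{CHK09} achieve a ratio of $\Omega(1/\log^2m)$ for unknown subadditive buyers. Proposition~\ref{prop:two-buyers} shows that varying prices across items cannot replace varying them over time. With known independent priors, \citet{CCDHKR24} approximate the ex-ante buy-many revenue within a factor of $O(\log^2m)$ by offering each buyer her own item prices.

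\paragraph{Static prices for welfare.}
For welfare, a uniform price underlies the polylogarithmic approximations of \citet{DNS06} and \citet{Dob07}. Splitting a benchmark allocation into its sold and unsold items, as we do in Section~\ref{sec:one-price}, is standard in that line of work. With known priors, static item prices guarantee half of the optimal welfare for XOS buyers~\citep{FGL15} and an $\Omega(1/\log\log m)$ fraction for subadditive buyers~\citep{DKL20}. \citet{Huang26} introduces the backup construction to prove that the factor $1/2$ is tight for every supply, even with unit-demand buyers.

\section{AI Disclosure}

The constructions, proofs and text of this paper were produced by Claude, an AI system developed by Anthropic. They have not been checked by a human referee or by a proof assistant.

\newpage
\appendix

\section{Deferred Proofs for Section~\ref{sec:upper-bounds}}
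\label{app:upper-bounds}

\subsection{Proof of Claim~\ref{clm:typical}}

\begin{proof}
Fix a pool $Y$ and a threshold $x$. The pool is a uniformly random subset of $[m]$ of size $|Y|\geq\Lambda$. The number of its items priced at most $x$ is hypergeometric, with mean $F(x)|Y|$ and variance at most $|Y|/4$. By Chebyshev's inequality, \eqref{eq:typical} fails for this pair with probability at most
\[
 \frac{1}{4|Y|\varepsilon^2}\leq\frac{4^d}{\Lambda}.
\]
The market has $|\Theta|\,d\,(J+1)\leq2d\cdot8^d$ pools, each with three thresholds. A union bound gives failure probability at most $6d\cdot32^d/\Lambda=6d\cdot16^{-d}\leq2^{-d}$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:switch}}

\begin{proof}
Fix a plan $\theta$ and a blocker who precedes the main buyer. We drop her index from the notation. All her backups are available when she arrives, because they are superfluous to every other buyer.

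Her valuation is a sum over plans with disjoint pools. Let $S$ be the part of her purchase that lies in the pools of $\theta$. Then $S$ maximizes $g_\theta(S)-p(S)$ among the available subsets of these pools and has no superfluous item. Choose a mode $s$ with $g_\theta(S)=g_{\theta,s}(S)$, and say that she \emph{uses} mode $s$. Since $g_\theta$ is the maximum over modes, every such available set $S'$ and every mode $s'$ satisfy
\begin{equation}
 g_{\theta,s'}(S')-p(S')\leq g_{\theta,s}(S)-p(S).
 \label{eq:mode}
\end{equation}

If $s=0$, then $S$ contains no main item, as such an item would be superfluous. If $s\neq0$, each item of $P_{\theta,\ell}$ adds exactly $b_\ell$ to $g_{\theta,s}$. By \eqref{eq:mode}, $S$ then contains every available item of $P_{\theta,\ell}$ priced below $b_\ell$, for every $\ell$. In that case the plan is blocked when she leaves, and it stays blocked.

\paragraph{Part (i).}
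Suppose that $\theta$ is not blocked when the main buyer arrives. Then every earlier blocker used mode $0$, and no main item of $\theta$ has been sold. Moreover, some pool $P_{\theta,h}$ contains an item $j$ with $p_j<b_h$.

Take any earlier blocker, with purchase $S$ as above, and any layer $\ell$ with $\theta_\ell>0$. If $|S\cap Z_{\theta,\ell}|\leq2\theta_\ell z_\ell$, the smaller quota of mode $\ell$ does not reduce the value of $S$. Then
\[
 g_{\theta,\ell}(S\cup\{j\})-p(S\cup\{j\})=g_{\theta,0}(S)-p(S)+(b_h-p_j),
\]
which contradicts \eqref{eq:mode}. Hence she bought more than $2\theta_\ell z_\ell$ items of $Z_{\theta,\ell}$. Each is priced at most $b_\ell$, since otherwise dropping it would contradict \eqref{eq:mode}.

Applying \eqref{eq:typical} to this backup pool gives $F(b_\ell)\geq2\theta_\ell-\varepsilon$. Applying it to $P_{\theta,\ell}$ shows that at least a $2\theta_\ell-2\varepsilon$ fraction of that pool is priced at most $b_\ell$. This fraction is at least $\theta_\ell$, because $\theta_\ell\geq2^{-d}=2\varepsilon$. Layers with $\theta_\ell=0$ impose no condition, so $\theta$ is cheap.

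\paragraph{Part (ii).}
Suppose that $4\theta_\ell\leq F(a_{\ell-1})$ for every $\ell$ and that a blocker uses a mode $s\neq0$. Then $\theta_s\geq2^{-d}$. By \eqref{eq:typical}, the pool $Z_{\theta,s}$ has at least $(4\theta_s-\varepsilon)z_s\geq3\theta_sz_s$ items priced at most $a_{s-1}$. Her purchase $S$ has no superfluous item, so it contains at most $2\theta_sz_s$ items of this pool.

Form $S'$ from $S$ by removing all main items and adding $\theta_sz_s$ new items of $Z_{\theta,s}$, each priced at most $a_{s-1}$. Evaluate $S'$ in mode $0$. The new items fit within the quota $3\theta_sz_s$, and each adds utility at least $b_s-a_{s-1}=a_{s-1}$. Removing the main items loses at most $66/\Lambda$ by \eqref{eq:basic}. Therefore
\[
 \bigl[g_{\theta,0}(S')-p(S')\bigr]-\bigl[g_{\theta,s}(S)-p(S)\bigr]
 \geq\theta_sz_sa_{s-1}-\frac{66}{\Lambda}
 =\frac{\theta_s8^dw_{s-1}-66}{\Lambda}.
\]
The numerator is positive, since $\theta_s8^dw_{s-1}\geq(128/33)^d\geq3^4>66$. This contradicts \eqref{eq:mode}. Every earlier blocker thus uses mode $0$ and buys no main item of $\theta$.
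\end{proof}

\subsection{Zero prices and an initial buyer}
\label{app:initial-buyer}

If buyers may take superfluous items, a blocker could remove zero-priced items from a plan that she should leave alone. As in \citet[Lemma~A.1]{Huang26}, we clear these items at the start of the sale.

\begin{lemma}
Add to the instance of Theorem~\ref{thm:two-buyers} a buyer who arrives first and has valuation $v_0(S)=2^{-d}|S|/m$. Allow all buyers to take superfluous items and to break ties arbitrarily, provided that the first buyer's choice does not depend on the later buyers' valuations. Then the inequality of Theorem~\ref{thm:two-buyers} holds with $26$ in place of $25$.
\end{lemma}

\begin{proof}
The first buyer purchases every item priced below $2^{-d}/m$ and pays at most $2^{-d}$. Her valuation is unchanged by relabeling, so her purchase is independent of $\sigma$. Condition on it, and replace the prices of her items by $\infty$. The resulting price vector is strictly positive, so the other two buyers take no superfluous items. By \eqref{eq:final}, they pay at most $75w_d$ in expectation. The total is at most $76w_d$, and the optimal welfare is still at least $3$.
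\end{proof}

\section{Proof of Proposition~\ref{prop:submodular-uniform}}
\label{app:submodular-uniform}

\begin{proof}
Let $n_t=L^{L-t}$ for $t\in[L]$. A pool of \emph{level} $t$ has $n_t$ items.

\paragraph{The instance.}
For each $h\in[L]$, create one shared pool $P_h$ of level $h$. For each pair $t<h$ in $[L]$, create a buyer $(t,h)$ with a private pool of level $t$. If she receives a fraction $x$ of her private pool and a fraction $y$ of $P_h$, her value is
\[
 x+(1-1/L)(1-x)y.
\]
A private item has marginal value $(1-(1-1/L)y)/n_t$, and a shared item has marginal value $(1-1/L)(1-x)/n_h$. Both are nonnegative and nonincreasing in the bundle, so the valuation is monotone and submodular.

Each level has at most $L$ pools, giving at most $2L^L$ items. Assigning every buyer her private pool yields welfare $\binom L2$. Buyers arrive in decreasing order of $t$.

\paragraph{Revenue at a uniform price.}
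Fix a price $q>0$, and let $\kappa_t=qn_t$ be the cost of a level-$t$ pool, so that $\kappa_{t+1}=\kappa_t/L$. If $\kappa_t>1$, no item of level $t$ sells, because its marginal value is at most $1/n_t$. The levels with $\kappa_t\leq2/L$ together yield revenue at most $L\cdot\frac2L\cdot\frac{L}{L-1}\leq3$.

At most one level $t^*$ has $2/L<\kappa_{t^*}\leq1$. If it exists, its shared pool yields at most $1$, and it remains to show that its private pools do not sell. The utility of buyer $(t,h)$ is affine in each of $x$ and $y$. At the corners $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, it equals
\[
 0,\qquad1-\kappa_t,\qquad1-1/L-\kappa_h,\qquad1-\kappa_t-\kappa_h,
\]
respectively. A corner that is strictly better than the other three is the unique maximizer on $[0,1]^2$.

For $t>t^*$, we have $\kappa_t\leq1/L$, so this corner is $(1,0)$. These buyers leave all shared pools untouched. For $t=t^*$, we have
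\[
 1-1/L-\kappa_h\geq1-2/L>1-\kappa_{t^*}\geq0,
\]
so this corner is $(0,1)$. Buyer $(t^*,h)$ finds $P_h$ intact, purchases it, and takes no private item. The total revenue is therefore at most $4$. Taking the largest $L$ with $2L^L\leq m$ and adding worthless items gives the stated ratio.
\end{proof}

\end{document}
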